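\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\zfa}{\mathsf{ZFA}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\hb}[1]{$\mathrm{H}^{\mathrm{B}}_{#1}$}
\newcommand{\hd}[1]{$\mathrm{H}^{\mathrm{D}}_{#1}$}
\newcommand{\ra}[1]{$\mathrm{R}^{#1}$}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\fs}{FS}

\begin{document}

\title[A pigeonhole proof for Hindman finiteness]{A pigeonhole proof of the characterization of Hindman finiteness in set theory without choice}
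\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brot, Cao and Fern\'andez-Bret\'on proved in $\zf$ that Hindman's theorem holds at a set exactly when its finite powerset is Dedekind-infinite, and that the versions for two disjoint summands and for four Boolean summands are just as strong. We give a short proof, in which one use of the pigeonhole principle replaces their iteration of Ramsey's theorem. We also shorten the proof of their dichotomy for amorphous sets, and show that four summands cannot be lowered to three.
\end{abstract}

\maketitle

\section{Introduction}

In the absence of the Axiom of Choice ($\ac$), a partition theorem about $\omega$ need not carry over to every infinite set, because an infinite set need not contain a copy of $\omega$. The sets at which the theorem fails can then be regarded as finite in a generalized sense, and one would like to describe them without mentioning colourings. The usual point of comparison is the following notion. We work in $\zf$ unless we say otherwise.

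\begin{definition}
A set $X$ is \textbf{D-infinite} (Dedekind-infinite) if $\omega$ injects into $X$, and \textbf{D-finite} otherwise.
\end{definition}

The partition theorem that concerns us most is Hindman's. The finite subsets of a set $X$ form a Boolean group $[X]^{<\omega}$ under the symmetric difference $\sd$. For $Y\subseteq[X]^{<\omega}$ and $k\geq1$, write
\begin{equation*}
\fs_{\leq k}(Y)=\{y_1\sd\cdots\sd y_j\mid 1\leq j\leq k\text{ and }y_1,\ldots,y_j\in Y\text{ are distinct}\},
\end{equation*}
and let $\fs(Y)=\bigcup_{k\geq1}\fs_{\leq k}(Y)$. When $Y$ is pairwise disjoint, these sums are unions.

\begin{theorem}[Hindman \cite{hindman}; see also \cite{baumgartner}]\label{hindman}
Every colouring $c:[\omega]^{<\omega}\longrightarrow2$ is constant on $\fs(W)$ for some infinite, pairwise disjoint $W\subseteq[\omega]^{<\omega}$.
\end{theorem}

It is well known that this holds in $\zf$: code $c$ by a set $r\subseteq\omega$ and apply the theorem in $L[r]$, which satisfies $\zfc$. The required properties of $W$ are absolute.

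Brot, Cao and Fern\'andez-Bret\'on \cite{bcf} studied what happens when $\omega$ is replaced by an arbitrary set $X$. Their central result \cite[Theorem 3.2]{bcf} says that the resulting statement holds if and only if $[X]^{<\omega}$ is D-infinite. It also says that nothing changes if one asks only for unions of at most two sets, or if one drops disjointness and asks for sums of at most four sets. Fern\'andez-Bret\'on \cite{hierarchy} used this result to study Hindman's theorem as a choice principle, and Venkataramani \cite{venkataramani} used it to obtain the same characterization for Gowers's theorem. Both quote it from \cite{bcf}, which contains the only complete proof known to us.

Most of the work in that proof goes into the case of four summands. One colours a set $x$ by the parity of $\lfloor\log_2|x|\rfloor$, as in \cite{countable}, and has to show that if $\fs_{\leq4}(Y)$ is monochromatic then $Y$ has only finitely many members of each size $n$. In \cite[Lemma 3.4]{bcf} this is done by an induction that thins out $Y$ repeatedly to enlarge its pairwise intersections, with an application of the finite Ramsey theorem in each inductive step. One could instead extract four sets with a common root by the $\Delta$-system lemma of Erd\H{o}s and Rado \cite{erdos-rado}, whose uncountable version plays a similar role in \cite{countable}. The induction then moves into the proof of that lemma.

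The purpose of this note is to remove the induction altogether. Like a single step of the Erd\H{o}s--Rado argument, our proof fixes a finite set and applies the pigeonhole principle to the ways in which members of $Y$ meet it. One step is enough, since two sets with the same trace on a finite set $F$ have a sum that misses $F$. No root has to be found, and neither Ramsey's theorem nor the $\Delta$-system lemma is used. The colouring and the reduction to $\omega$ are kept from \cite{bcf}. The only result that the proof quotes is Theorem~\ref{hindman}, which is the case $X=\omega$ and is quoted in \cite{bcf} as well.

The second section contains the entire proof. The next two sections are independent supplements. The third gives a short proof of the principal result of \cite{bcf} on Ramsey's theorem for amorphous sets, and the fourth shows that the number four is optimal, which answers \cite[Questions 5.1(1)]{bcf}. The fifth section records two questions. Results of \cite{bcf} are numbered as in its arXiv version.

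\section{The collapse of Hindman finiteness}

We use the terminology of \cite[Definition 3.1]{bcf}, in which B stands for ``Boolean'' and the superscript D for ``disjoint''.

\begin{definition}
Let $X$ be a set and let $k\geq1$.
\begin{enumerate}
\item $X$ is \textbf{\hb{k}-finite} if some $c:[X]^{<\omega}\longrightarrow2$ is nonconstant on $\fs_{\leq k}(Y)$ for every infinite $Y\subseteq[X]^{<\omega}$.
\item $X$ is \textbf{\hd{k}-finite} if some $c:[X]^{<\omega}\longrightarrow2$ is nonconstant on $\fs_{\leq k}(Y)$ for every infinite, pairwise disjoint $Y\subseteq[X]^{<\omega}$.
\item The notions \textbf{\hb{}-finite} and \textbf{\hd{}-finite} are obtained by writing $\fs(Y)$ in place of $\fs_{\leq k}(Y)$.
\end{enumerate}
In each case, replacing ``finite'' by ``infinite'' denotes the negation.
\end{definition}

The following lemma is the new step.

\begin{lemma}\label{traces}
Let $n<\omega$ and let $Z$ be an infinite family of $n$-element sets. Then there are $a,b,a',b'\in Z$ such that $a\sd b$ and $a'\sd b'$ are nonempty, disjoint, and of the same size.
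\end{lemma}

\begin{proof}
By a \emph{difference} we mean a set $a\sd b$ with $a,b\in Z$ distinct. Differences have at most $2n$ elements, so by making finitely many choices we get a finite set $F$ that includes a difference of each size that occurs. Since $F$ has only finitely many subsets, there are distinct $a,b\in Z$ with $a\cap F=b\cap F$. Then $a\sd b$ is disjoint from $F$, and $F$ includes a difference $a'\sd b'$ of the same size.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{bcf}}]\label{main}
For every set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is \hd{}-finite;
\item $[X]^{<\omega}$ is D-finite;
\item $X$ is \hd{2}-finite;
\item $X$ is \hb{4}-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
A colouring that witnesses (3) or (4) also witnesses (1), so two steps remain.
\begin{description}
\item[(1)$\Rightarrow$(2)]
Suppose that $\langle x_n\mid n<\omega\rangle$ is an injective sequence in $[X]^{<\omega}$. The union of its terms is infinite, so infinitely many of the pairwise disjoint finite sets $x_n\setminus\bigcup_{i<n}x_i$ are nonempty. List these in order as $\langle p_j\mid j<\omega\rangle$. The map $\varphi:[\omega]^{<\omega}\longrightarrow[X]^{<\omega}$ given by $\varphi(s)=\bigcup_{j\in s}p_j$ is injective and preserves unions and disjointness. Given any $c:[X]^{<\omega}\longrightarrow2$, let $W$ be as in Theorem~\ref{hindman} for $c\circ\varphi$. Then $\varphi[W]$ is infinite and pairwise disjoint, and $c$ is constant on $\fs(\varphi[W])=\varphi[\fs(W)]$. Thus (1) fails.

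\item[(2)$\Rightarrow$(3) and (4)]
Let $c(x)=\lfloor\log_2|x|\rfloor\bmod2$ for $x\neq\varnothing$, and let $c(\varnothing)=0$. Doubling the size of a nonempty set changes its colour, so
\begin{equation}\label{doubling}
c(u\sd v)\neq c(u)\quad\text{whenever $u,v$ are nonempty, disjoint, and of the same size.}
\end{equation}
Let $Y\subseteq[X]^{<\omega}$ be infinite, and put $Y_n=\{y\in Y\mid|y|=n\}$. If every $Y_n$ were finite, then $\langle\bigcup Y_n\mid n<\omega\rangle$ would be a sequence of finite sets covering the infinite set $\bigcup Y$. It would take infinitely many values, and deleting repetitions would contradict (2). So some $Y_n$ is infinite, necessarily with $n\geq1$.

If $Y$ is pairwise disjoint, then \eqref{doubling} applies to any two distinct $u,v\in Y_n$. Hence $c$ is not constant on $\fs_{\leq2}(Y)$, which proves (3).

For arbitrary $Y$, Lemma~\ref{traces} gives $a,b,a',b'\in Y_n$ such that \eqref{doubling} applies to $u=a\sd b$ and $v=a'\sd b'$. Both $u$ and $u\sd v$ are nonempty, so after cancelling any repeated summands we see that both belong to $\fs_{\leq4}(Y)$. Hence $c$ is not constant on $\fs_{\leq4}(Y)$, which proves (4).\qedhere
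\end{description}
\end{proof}

\begin{corollary}[{\cite[Corollary 3.5]{bcf}}]
Each of the following is equivalent to the D-finiteness of $[X]^{<\omega}$: that $X$ is \hd{k}-finite, for any given $k\geq2$; that $X$ is \hb{k}-finite, for any given $k\geq4$; and that $X$ is \hb{}-finite.
\end{corollary}

\begin{proof}
By definition, each of these follows from (3) or (4) of Theorem~\ref{main}, and implies (1).
\end{proof}

The quantitative content of the original proof is also retained. The differences in Lemma~\ref{traces} have even size, so we can take $|F|\leq2+4+\cdots+2n=n(n+1)$, and the argument needs only $|Z|>2^{n(n+1)}$. Thus, if the colouring above is constant on $\fs_{\leq4}(Y)$, then $|Y_n|\leq2^{n(n+1)}$ for all $n$. The corresponding bound in \cite[Lemma 3.4]{bcf} involves $n$ nested Ramsey numbers.

\section{Ramsey finiteness of amorphous sets}

The notions of finiteness that come from Ramsey's theorem also collapse, provided that one considers only amorphous sets.

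\begin{definition}
Let $X$ be a set and let $n\geq1$.
\begin{enumerate}
\item $X$ is \textbf{amorphous} if it is infinite and all its infinite subsets are cofinite.
\item $X$ is \textbf{\ra{n}-infinite} if every $c:[X]^n\longrightarrow2$ is constant on $[Y]^n$ for some infinite $Y\subseteq X$.
\end{enumerate}
\end{definition}

The equivalence of (1) and (3) below is \cite[Theorem 2.10]{bcf}. From its proof we borrow the majority colouring and the idea of fixing $n-2$ points to obtain a graph. Passing through (2) makes the preparatory results on dense colourings, connected components and choice functions unnecessary. A closely related result is the theorem of Hu, Mao and Shen \cite[Theorem 4.2]{hms} that the strictly amorphous and the strongly amorphous sets coincide.

\begin{theorem}
For every amorphous set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is \ra{n}-infinite for some $n\geq2$;
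\item every locally finite graph whose vertices lie in $X$ has finitely many edges;
\item $X$ is \ra{n}-infinite for all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1).
\begin{description}
\item[(1)$\Rightarrow$(2)]
Given such a graph, colour each member of $[X]^n$ according to whether it includes an edge, and take an infinite $Y$ with $[Y]^n$ monochromatic. By local finiteness we can pick, one after another, $n$ pairwise nonadjacent points of $Y$. So no member of $[Y]^n$ includes an edge and, as $n\geq2$, neither does $Y$. Every edge therefore meets the finite set $X\setminus Y$, and only finitely many edges can do so.

\item[(2)$\Rightarrow$(3)]
We use induction on $n$, the case $n=1$ being the pigeonhole principle. Let $n\geq2$ and $c:[X]^n\longrightarrow2$. For $s\in[X]^{n-1}$, let $d(s)$ be the colour that $s\cup\{x\}$ has for cofinitely many $x$. By the induction hypothesis there is a cofinite $Y$ such that $d$ is constant on $[Y]^{n-1}$, say with value $0$. Call $s\in[X]^{n-1}$ \emph{bad} if it is a subset of a member of $[Y]^n$ of colour $1$. By the induction hypothesis again, there is a cofinite $Z$ such that either all or none of the members of $[Z]^{n-1}$ are bad. Intersecting with $Y$, we may assume that $Z\subseteq Y$.

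Fix $t\in[Z]^{n-2}$, and join distinct $x,y\in Y\setminus t$ when $c(t\cup\{x,y\})=1$. This graph is locally finite because $d(t\cup\{x\})=0$ for each vertex $x$. By (2), some $x\in Z\setminus t$ is isolated, which means that $t\cup\{x\}$ is not bad. Hence no member of $[Z]^{n-1}$ is bad, and $c$ is $0$ on $[Z]^n$.\qedhere
\end{description}
\end{proof}

\section{An independence result}

Lemma~\ref{traces} uses four summands, and we now show that no proof can manage with three. In \cite[Proposition 4.15]{bcf} there is a permutation model with an \hd{}-finite set at which the statement for three summands holds for all colourings that depend only on cardinality, although it fails for another colouring. We reuse the computation given there, in a model where \emph{every} colouring depends only on cardinality on a large set of atoms. That computation relies on Schur's theorem \cite{schur}: for every two-colouring of the positive integers there are $s\leq t$ such that $s$, $t$ and $s+t$ have the same colour. For permutation models we follow \cite[Chapter 4]{jech}.

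\begin{definition}
Work in $\zfa+\ac$, with the set $A$ of atoms partitioned into countably infinite sets $A_k$, for $k\geq1$. Let $P_k$ be a partition of $A_k$ into $k$-element sets, called \textbf{cells}. Let $G$ be the group of those permutations of $A$ that move only finitely many atoms. For finite $E\subseteq A$ and $m<\omega$, put
\begin{equation*}
G(E,m)=\{\pi\in G\mid\pi\text{ fixes $E$ pointwise and }\pi(P_k)=P_k\text{ for }1\leq k\leq m\}.
\end{equation*}
A set is \textbf{symmetric} if it is fixed by some $G(E,m)$, and $\mathcal N$ is the class of hereditarily symmetric sets.
\end{definition}

The groups $G(E,m)$ are closed under finite intersections and include the stabilizers of atoms. If $\sigma\in G$ moves only atoms of the finite set $E'$, then $\sigma$ commutes with every member of $G(E\cup E',m)$, and so $\sigma G(E,m)\sigma^{-1}\supseteq G(E\cup E',m)$. These groups therefore generate a normal filter, and $\mathcal N$ is a model of $\zfa$ by \cite[Theorem 4.1]{jech}.

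\begin{proposition}\label{model}
In $\mathcal N$, the set $[A]^{<\omega}$ is D-finite and $A$ is \hb{3}-infinite.
\end{proposition}

\begin{proof}
Let $\langle x_n\mid n<\omega\rangle$ be a sequence in $[A]^{<\omega}$ fixed by $G(E,m)$, so that this group fixes each $x_n$. Enlarging $E$, we may assume that it is a union of cells. Suppose that some $x_n$ is not a subset of $E$. Then $x_n$ meets a cell $p$ disjoint from $E$, say $p\in P_k$. Take $q\in P_k$ disjoint from $E\cup x_n$. A permutation that exchanges $p$ with $q$ and fixes all other atoms belongs to $G(E,m)$ and moves $x_n$, a contradiction. So every $x_n$ is a subset of $E$, and the sequence is not injective.

Now let $c:[A]^{<\omega}\longrightarrow2$ be fixed by $G(E,m)$. Increasing $m$, we may assume that $E$ is disjoint from $B=\bigcup_{k>m}A_k$. Every member of $G$ that moves only atoms of $B$ then belongs to $G(E,m)$. Hence there is $g:\omega\longrightarrow2$ with $c(x)=g(|x|)$ for all $x\in[B]^{<\omega}$. Schur's theorem, applied to $j\longmapsto g(2(m+1)j)$, gives positive multiples $s\leq t$ of $2(m+1)$ with $g(s)=g(t)=g(s+t)$. Let $k=s/2$, so that $k>m$. Take $R\subseteq A_{k+1}$ with $|R|=t-k$, and put
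\begin{equation*}
Y=\{R\cup p\mid p\in P_k\}.
\end{equation*}
This infinite family is fixed by $G(R,k)$, so it belongs to $\mathcal N$. Sums of one, two and three distinct members of $Y$ are subsets of $B$ of sizes $t$, $s$ and $s+t$, respectively. Thus $c$ is constant on $\fs_{\leq3}(Y)$.
\end{proof}

\begin{corollary}\label{sharp}
If $\zf$ is consistent, then it does not prove that every \hb{4}-finite set is \hb{3}-finite.
\end{corollary}

\begin{proof}
By the Jech--Sochor theorem \cite[Theorem 6.1]{jech}, for each ordinal $\alpha$ the iterated powerset $\wp^\alpha(A)$ of a permutation model is $\in$-isomorphic to $\wp^\alpha(X)$ for some set $X$ in a model of $\zf$. Both properties in Proposition~\ref{model} are decided in $\wp^{\omega+\omega}(A)$. We therefore get a model of $\zf$ with an \hb{3}-infinite set $X$ such that $[X]^{<\omega}$ is D-finite. By Theorem~\ref{main}, $X$ is \hb{4}-finite.
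\end{proof}

\section{Open questions}

Corollary~\ref{sharp} concerns a single set, and the bound that comes from Lemma~\ref{traces} is crude. Our arguments thus leave the following unsettled.

\begin{question}\hfill
\begin{enumerate}
\item Is it consistent with $\zf$ that every infinite set is \hb{3}-infinite, while some infinite set is \hb{4}-finite?
\item As a function of $n$, how large must a finite family of $n$-element sets be to guarantee the conclusion of Lemma~\ref{traces}?
\end{enumerate}
\end{question}

\end{document}
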